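\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}

\title{Incentive Compatible Facility Assignment\\ without Money or Extra Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider assigning $n$ strategic agents to capacitated facilities in a metric space so as to minimize the total distance. Without money, the best published ratio of an incentive compatible mechanism is $n$, and constant ratios have required enlarging the capacities or leaving agents out. We show that prices can be replaced by percentages: instead of paying for a facility, an agent accepts some probability of being sent elsewhere. The replacement loses a factor of $2+\sqrt2$ in every metric space.

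Our main result is an exactly incentive compatible mechanism with worst-case ratio $7+\eps$, provided that every capacity exceeds a polynomial in $1/\eps$, the number of facilities, and their aspect ratio. The total capacity may be exactly $n$. Up to one additive diameter the ratio is $2+\sqrt2+\eps$, and no mechanism does better than $3$. For arbitrary capacities, we prove that some envy free assignment is within $2+\sqrt2$ of optimal, and that under independent priors every algorithm can be made incentive compatible without payments at the same loss (in the Bayesian sense, or in dominant strategies if the algorithm is online).
\end{abstract}

\section{Introduction}

Many assignment problems have to be solved without money. Children are placed in schools and patients are registered with doctors, and in neither case may the planner sell the seats. The planner would like everyone to be served nearby, but only the participants know where they want to be served, and they will misreport if it helps them.

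Caragiannis et al.\ \cite{CFFHT} formalized this as the \emph{facility assignment} problem. Facilities with given capacities sit at known points of a metric space, $n$ agents report their locations, and the goal is to minimize the total distance between the agents and their facilities. With money, the VCG mechanism solves the problem exactly. Without money, the picture is much worse. Serial Dictatorship has approximation ratio $2^n-1$. Random Serial Dictatorship has ratio at most $n$ \cite{CFFHT}, and Charikar et al.\ \cite{CHHHR} recently showed that this is tight up to a factor of $O(\sqrt{\log n})$. Constant ratios are known if the mechanism may triple all capacities \cite{CFFHT} or leave a constant fraction of the agents unassigned \cite{ACR}. It has remained open whether an incentive compatible mechanism can achieve a constant ratio with neither concession.

For mechanisms that see only rankings of the facilities, the effect of incentives is the subject of \cite[Open Problem 2]{AFSV}, and there the answer is negative. With unit capacities, such mechanisms lose a factor of $2^{\Omega(\sqrt{\log n})}$ if they are incentive compatible, and the argument adapts to envy free mechanisms \cite{CHHHR}. This leaves the original model of \cite{CFFHT}, where agents report locations.

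We give a positive answer in two settings: in the worst case when the capacities are large, and for any capacities that sum to $n$ when the locations are drawn independently from a known distribution. We do not settle the worst case with small capacities, although we show that envy freeness, at least, costs only a constant there.

All of our positive results rest on one observation. In a metric space, a price can be replaced by a percentage. An agent who asks for an expensive facility gives up some percentage of her chance to get it, and receives a cheaper facility with that probability. Charging a fraction of an agent's own outcome is a known device for maximizing Nash social welfare \cite{CGG,DOV}. There the fraction is discarded or paid in cash. Here nothing can be discarded, since every agent needs a seat, and the work is in choosing where the fraction goes.

\subsubsection*{Our Model}

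\paragraph{The setup.} There is a metric space $(X,d)$ and a set $F\subseteq X$ of $m\ge2$ facilities. Facility $j$ has an integer capacity $b_j$, and $\sum_jb_j\ge n$. We scale $d$ so that the smallest distance between two facilities is $1$, and denote the largest by $\Delta$. Agent $i$ has a private location $a_i\in X$, and her cost for facility $j$ is $c_i(j)=d(a_i,j)$. We write $\OPT$ for the minimum total cost of an assignment of all agents that respects the capacities.

\paragraph{Lotteries.} A lottery is a probability vector on $F$, and $e_j$ is the lottery that always gives $j$. Functions on $F$ are extended linearly, so $c_i(x)=\sum_jx(j)c_i(j)$ and $d(k,x)=\sum_jx(j)d(k,j)$. The \emph{load} of lotteries $x_1,\ldots,x_n$ is $\sum_ix_i$, and their \emph{cost} is $\sum_ic_i(x_i)$. If the load is at most $b$, then by the Birkhoff--von Neumann theorem the lotteries are the marginals of a distribution over assignments that respect the capacities. It therefore suffices to specify the lotteries.

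\paragraph{Incentive compatibility.} There are no payments. A mechanism is \emph{incentive compatible} if reporting the truth minimizes each agent's expected cost, whatever the others report. This is also known as truthfulness in expectation. It is \emph{Bayesian incentive compatible} if the same holds when the others are truthful and their locations are drawn from a prior. A \emph{menu} is a set of lotteries, and an agent's \emph{favorite} in it is a lottery of least cost to her, with ties broken by a fixed rule.

\paragraph{Envy freeness.} Lotteries $x_1,\ldots,x_n$ are \emph{envy free} if $c_i(x_i)\le c_i(x_k)$ for all $i,k$.

\subsubsection*{Our Results I: Replacing Prices by Lotteries}

Let $\alpha=2+\sqrt2$. In Subsection \ref{sub-menu} we associate with every price vector $\phi$ a menu of $m$ lotteries, each supported on at most two facilities. Wherever an agent is located, her favorite $x$ in this menu satisfies
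\[
c(x)+\phi(x)\le\min_{j}\,\big(\alpha\, c(j)+\phi(j)\big).
\]
She pays nothing, and yet she takes the prices into account in full. Only the distance is distorted. Since nothing is lost on the prices, we can enforce capacity constraints exactly (Subsection \ref{sub-ef}).

\begin{theorem*}
Every instance, with any capacities, has an envy free random assignment of cost at most $(2+\sqrt2)\OPT$.
\end{theorem*}

The same statement yields a general reduction from mechanism design to algorithm design (Subsection \ref{sub-reduction}). We use the method of running an algorithm on surrogate types \cite{HL,HKM,BH}. Those reductions rely on payments, which metric costs allow us to avoid.

\begin{theorem*}
Suppose that the locations are drawn independently from known distributions on a finite metric space. Every algorithm can be turned into a Bayesian incentive compatible mechanism without payments, at a loss of $2+\sqrt2$ in expected cost. If the algorithm is online, the mechanism can be made online and incentive compatible.
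\end{theorem*}

Together with the recent analysis of stochastic online matching in \cite{FMV}, this gives an incentive compatible $O(1)$-approximation for i.i.d.\ agents, even with unit capacities.

\subsubsection*{Our Results II: A Constant Approximation in the Worst Case}

Our main result, proved in Section \ref{sec-main}, makes no assumption on the locations.

\begin{theorem*}
For every $\eps\in(0,1)$ there is $B=\poly(m,\Delta,1/\eps)$ such that if all capacities are at least $B$, then there is an incentive compatible mechanism whose expected cost on every profile is at most
\[
\min\big\{(7+\eps)\OPT,\ (2+\sqrt2+\eps)\OPT+\Delta\big\}.
\]
\end{theorem*}

Large capacities should not be confused with resource augmentation. The mechanism and the optimum have the same capacities, these may sum to exactly $n$, and $B$ does not depend on $n$. Large capacities also do not rescue Random Serial Dictatorship, whose ratio remains exponential in $m$.\footnote{This is a scaled version of the example in \cite{CFFHT}. Put facilities at $-\frac12,2,4,\ldots,2^{m-1}$ on the line, with capacities $b_1\ll b_2\ll\cdots\ll b_m$, and put a group of $b_j$ agents at $2^{j-1}$ for each $j$. The optimum is at most $\frac32b_1$. With probability close to $1$, for every $j$ the last $b_1$ agents among the first $j$ groups belong to group $j$. These agents are pushed one facility to the right, except for those of group $m$, who end up at $-\frac12$.}

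Incentives are known to improve in large markets, but the known guarantees are weaker than the one we need. They are approximate \cite{AB}, hold with high probability \cite{NTV}, or require a market size that depends on the agent's utility function \cite{KM}. We need exact incentive compatibility and exact feasibility. In addition, $\OPT$ may be tiny in a huge market, so we cannot afford the additive errors of random sampling.

We use two rules. When few agents are in conflict, we start from everyone's nearest facility, as in the non-strategic algorithm of \cite{AZ}, and spread the necessary moves thinly. When many are in conflict, we search for prices by gradient ascent on approximate aggregate demands, as in \cite{HHRW}, and offer the corresponding menus. Each agent's menus are computed from the reports of the others, and the consensus rounding of Goldberg and Hartline \cite{GH} makes these computations usually agree. What remains is a small violation of the capacities. We charge it to a random agent, as is done to balance budgets \cite{GL,Fal}. In our case that agent may receive \emph{negative} probabilities, and we show that they cancel once we average over her identity.

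Finally, the constant $2+\sqrt2\approx3.41$ is not far from optimal (Subsection \ref{sub-lower}).

\begin{theorem*}
In none of the three theorems above can $2+\sqrt2$ be replaced by a constant smaller than $3$.
\end{theorem*}

\section{Replacing Prices by Lotteries}

In this section we construct the menu of a price vector and derive its consequences for arbitrary capacities. Here $F$ may be any finite set with a pseudometric $d$.

\subsection{The Menu of a Price Vector}\label{sub-menu}

\begin{definition}
Let $0\le\delta<\frac13$. A function $c:F\to\R_{\ge0}$ is \emph{$\delta$-metric} if for all $j,k\in F$,
\[
(1-\delta)\,|c(j)-c(k)|\le d(j,k)\le c(j)+c(k).
\]
\end{definition}

The cost function of an agent is $0$-metric. Positive values of $\delta$ will be needed in Section \ref{sec-main}.

Let $\beta=1+\sqrt2$, so that $\alpha=1+\beta$. Given $\phi\in\R^F$, define
\[
\ell(j)=\min_{k\in F}\big(\phi(k)+d(j,k)\big),
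\]
and let $j^*$ be a minimizer. Put $D_j=d(j,j^*)$ and $g_j=\phi(j)-\ell(j)\ge0$. The percentage charged for $j$ is
\[
p_j=\begin{cases}0&\text{if }g_j=0;\\ g_j/(\beta D_j)&\text{if }0<g_j<\beta D_j;\\ 1&\text{otherwise.}\end{cases}
\]
The menu $\cM(\phi)$ consists of the lotteries $o_j=(1-p_j)e_j+p_je_{j^*}$ for $j\in F$.

\begin{theorem}\label{thm-menu}
Let $c$ be $\delta$-metric and let $x$ minimize $c$ over $\cM(\phi)$. Then for every lottery $y$,
\[
(1-3\delta)\,c(x)+\phi(x)\le\alpha\,c(y)+\phi(y).
\]
\end{theorem}

\begin{proof}
The function $\ell$ is $1$-Lipschitz, so $\ell(j^*)\ge\ell(j)-D_j=\phi(j^*)$ for every $j$. Hence $g_{j^*}=0$, and the menu contains $o_{j^*}=e_{j^*}$. If $p_j=1$ then $o_j=o_{j^*}$, so we may write $x=o_j$ with $p_j<1$.

Let $p=p_j$, $D=D_j$, $v=c(j)$ and $w=c(j^*)$. Then $g_j=\beta pD$, and
\begin{equation}\label{eq-phi}
\phi(x)=(1-p)(\ell(j)+g_j)+p(\ell(j)-D)=\ell(j)+(\sqrt2\,p-\beta p^2)D .
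\end{equation}

\begin{claim*}
$v+(\sqrt2\,p-\beta p^2)D\le\sqrt2\,c(x)$.
\end{claim*}
\begin{proof}
We have $c(x)=(1-p)v+pw$. Since $e_{j^*}$ is in the menu, $c(x)\le w$, and so $v\le w$. Also $v\ge0$ and $v+w\ge D$. These constraints define a polyhedron with vertices $(0,D)$ and $(D/2,D/2)$ and extreme rays $(0,1)$ and $(1,1)$. The linear function $\sqrt2((1-p)v+pw)-v$ does not decrease along either ray, so it suffices to check the vertices. At $(0,D)$ the claim reads $(\sqrt2\,p-\beta p^2)D\le\sqrt2\,pD$. At $(D/2,D/2)$ it follows from $\sqrt2\,p-\beta p^2\le\frac1{2\beta}=\frac{\sqrt2-1}2$.
\end{proof}

Fix $k\in F$. We have $\ell(j)\le\ell(k)+d(j,k)\le\ell(k)+c(k)+v$. By (\ref{eq-phi}) and the claim,
\[
c(x)+\phi(x)\le\ell(k)+c(k)+\beta\,c(x).
\]
On the other hand, $c(x)\le c(o_k)\le c(k)+p_kD_k/(1-\delta)$ and $\beta p_kD_k\le g_k$. Therefore
\[
(1-\delta)\beta\,c(x)\le\beta\,c(k)+g_k .
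\]
Adding the last two inequalities gives $(1-\beta\delta)c(x)+\phi(x)\le\alpha\,c(k)+\phi(k)$. The theorem follows by averaging over $k\sim y$, since $\beta<3$.
\end{proof}

\subsection{Envy Free Assignments}\label{sub-ef}

\begin{theorem}\label{thm-ef}
Let $c_1,\ldots,c_n$ be $0$-metric, let $w_1,\ldots,w_n$ be positive weights, and let $y_1,\ldots,y_n$ be lotteries. There are envy free lotteries $x_1,\ldots,x_n$ such that
\[
\sum_iw_ix_i=\sum_iw_iy_i\qquad\text{and}\qquad\sum_iw_ic_i(x_i)\le\alpha\sum_iw_ic_i(y_i).
\]
\end{theorem}

The first theorem of the introduction is the case where all weights are $1$ and $y$ is an optimal assignment.

\begin{proof}
Let $\mathcal E$ be the polytope of all envy free tuples of lotteries. Consider the linear program that minimizes $\sum_iw_ic_i(x_i)$ over $x\in\mathcal E$ subject to $\sum_iw_ix_i=\sum_iw_iy_i$. It is feasible, since we can give everyone the weighted average of the $y_i$. By strong duality there is $\phi\in\R^F$ such that its value equals
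\[
\min_{x\in\mathcal E}\ \sum_iw_i\big(c_i(x_i)+\phi(x_i)-\phi(y_i)\big).
\]
If each agent takes her favorite from $\cM(\phi)$, the resulting tuple is envy free. By Theorem \ref{thm-menu}, for this tuple the sum is at most $\alpha\sum_iw_ic_i(y_i)$.
\end{proof}

\subsection{From Algorithms to Mechanisms}\label{sub-reduction}

In this subsection an algorithm is any randomized map from locations to outcomes, where an outcome gives each agent a point of $X$. The constraints on outcomes are arbitrary. The algorithm is \emph{online} if it fixes the point of agent $i$ before reading the locations of agents $i+1,\ldots,n$.

\begin{theorem}\label{thm-reduction}
Let $X$ be finite and let the locations be independent, with known distributions $\mu_1,\ldots,\mu_n$. For every algorithm $\cA$ there is a Bayesian incentive compatible mechanism whose outcome has the same distribution as that of $\cA$, and in which each agent's expected cost is at most $\alpha$ times her expected cost in $\cA$. If $\cA$ is online, there is such a mechanism that is online and incentive compatible.
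\end{theorem}

\begin{proof}
Fix $i$ and let $G$ be the support of $\mu_i$. For $g\in G$, let $f_g$ be the random point that $\cA$ gives to $i$ when her input is $g$ and the other inputs are drawn from their distributions. For $a\in X$ define $c_a(g)=\E[d(a,f_g)]$, and define a pseudometric on $G$ by $d'(g,g')=\max_{a\in X}|c_a(g)-c_a(g')|$. Under any coupling of $f_g$ and $f_{g'}$, and for every $a$,
\[
d'(g,g')\le\E[d(f_g,f_{g'})]\le c_a(g)+c_a(g').
\]
Thus every $c_a$ is $0$-metric on $(G,d')$. Apply Theorem \ref{thm-ef} to the functions $c_a$ for $a\in G$, with weights $\mu_i(a)$ and $y_a=e_a$. We obtain envy free lotteries $x_a$ over $G$ with
\[
\sum_a\mu_i(a)x_a=\mu_i\qquad\text{and}\qquad\sum_a\mu_i(a)c_a(x_a)\le\alpha\sum_a\mu_i(a)c_a(a).
\]
For $a\notin G$, let $x_a$ be the favorite of $c_a$ among these lotteries.

When agent $i$ reports $a$, the mechanism draws a surrogate location from $x_a$. It does so independently for all agents and runs $\cA$ on the surrogates. The surrogate of a truthful agent $k$ has distribution $\mu_k$. Hence the outcome distribution is preserved, and an agent at $a$ who reports $a'$ has expected cost $c_a(x_{a'})\ge c_a(x_a)$. The second display gives the bound on the cost.

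If $\cA$ is online, we carry out the construction when agent $i$ arrives, with $f_g$ conditioned on the run of $\cA$ so far. Given that run, her surrogate still has distribution $\mu_i$, so the same analysis applies. Her cost no longer depends on later reports, and her menu is fixed before she reports. Thus the truth is optimal whatever the others do.
\end{proof}

Fakcharoenphol, Manurangsi and Vajanopath \cite[Theorem 1.1]{FMV} prove the following. For every finite metric space, every multiset of $n$ servers, and $n$ requests drawn i.i.d.\ from a known distribution, the online matching algorithm of \cite{GGPW} has expected cost $O(1)\cdot\E[\OPT]$. Applying Theorem \ref{thm-reduction} to it, we get:

\begin{corollary}
If $X$ is finite, $\sum_jb_j=n$, and the locations are i.i.d.\ from a known distribution, then there is an online incentive compatible mechanism with expected cost $O(1)\cdot\E[\OPT]$.
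\end{corollary}

\section{A Constant Approximation for Large Capacities}\label{sec-main}

\begin{theorem}\label{thm-main}
For every $\eps\in(0,1)$ there is $B=\poly(m,\Delta,1/\eps)$ such that if $b_j\ge B$ for all $j$, then there is an incentive compatible mechanism whose expected cost on every profile is at most $\min\{(7+\eps)\OPT,\ (\alpha+\eps)\OPT+\Delta\}$.
\end{theorem}

The mechanism is the average of $n$ \emph{runs}. In run $s$ we set agent $s$ aside and compute lotteries for $P=[n]\setminus\{s\}$ without reading her report. After some preparations (Subsection \ref{sub-prep}), we give two rules for doing so (Subsections \ref{sub-rebalance} and \ref{sub-pricing}) and show how to choose between them (Subsection \ref{sub-combine}). The resulting load may slightly exceed the capacities, and agent $s$ absorbs the excess (Subsection \ref{sub-sink}).

\subsection{Standard Types and Parameters}\label{sub-prep}

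Let $\delta$ be $\eps$ divided by a sufficiently large absolute constant. All constants hidden in $O(\cdot)$ are absolute. We use the following parameters, which we do not try to optimize:
\[
\gamma=\frac{\delta^2}{m\Delta},\qquad \xi=\frac\gamma4,\qquad \kappa=\frac{\delta^2}{169\Delta},\qquad Q=\Big\lceil\frac{(96\Delta/\gamma)^2}{\kappa}\Big\rceil,\qquad J=(m+1)Q,
\]
\[
T=\frac{768\Delta^2QJ}{\xi},\qquad K=2\xi T,\qquad B=\frac{10\Delta T}{\xi}.
\]
We assume $n>B$, since otherwise every agent can have her nearest facility.

A \emph{standard type} is a $\delta$-metric function with values in $[0,2\Delta]$ whose minimum is either $0$ or larger than $\delta/2$. In the first case we call the agent \emph{settled}, and in the second \emph{unsettled}. We first convert each reported cost function $c$, with minimum $r$, to
\[
\bar c=\begin{cases}(c-r)/(1-\delta)&\text{if }r\le\delta/2;\\ c-\max\{r-\Delta,0\}&\text{otherwise.}\end{cases}
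\]
This is a standard type. In the first case, for $j\ne k$ we have $\bar c(j)+\bar c(k)\ge(d(j,k)-\delta)/(1-\delta)\ge d(j,k)$, because $d(j,k)\ge1$. In the second case, either $\bar c=c$ or all values lie in $[\Delta,2\Delta]$. The remaining conditions are immediate.

The conversion preserves preferences over lotteries. Moreover, $c=\lambda+\lambda'\bar c$ for some $\lambda\ge0$ and $\lambda'\in[1-\delta,1]$. Hence a guarantee of $R\cdot\OPT+E$ for the converted types, with $R\ge1$, gives $\frac R{1-\delta}\OPT+E$ for the original ones. From now on all types are standard.

Let $\tau_i$ be the favorite facility of agent $i$. For every lottery $x$,
\begin{equation}\label{eq-top}
d(\tau_i,x)\le2c_i(x)\qquad\text{and}\qquad c_i(x)\le c_i(\tau_i)+\frac{d(\tau_i,x)}{1-\delta}.
\end{equation}
Every facility other than $\tau_i$ costs her at least $\frac12$, and at least $1$ if she is settled. Thus $\|x-e_{\tau_i}\|_1\le4c_i(x)$, and for all lotteries $x,y$,
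\begin{equation}\label{eq-l1}
\|x-y\|_1\le4\big(c_i(x)+c_i(y)\big).
\end{equation}

For a set $S$ of agents, let $h(S)$ be the number of unsettled agents in $S$, and let $n_j(S)$ be the number of settled agents in $S$ with favorite $j$. The \emph{conflict} of $S$ is
\[
z(S)=h(S)+\sum_j\big(n_j(S)-b_j\big)^+,
\]
and we write $z=z([n])$. Deleting one agent decreases the conflict by $0$ or $1$. In every assignment at least $z$ agents have cost more than $\delta/2$, and in some assignment all but $z$ agents have cost $0$. Therefore
\begin{equation}\label{eq-opt}
\delta z/2\le\OPT\le2\Delta z .
\end{equation}

For non-negative vectors $L,L'$ of equal mass, let $W(L,L')$ be the least cost of transporting $L$ to $L'$ with respect to $d$. We call $(L-b)^+$ the \emph{overload} of $L$ and $(b-L)^+$ its \emph{spare capacity}.

\begin{lemma}\label{lem-flow}
If $L'\le b$, then the overload of $L$ can be shipped into its spare capacity at cost at most $W(L,L')$.
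\end{lemma}
\begin{proof}
By the triangle inequality, some optimal transport only ships $(L-L')^+$ to $(L'-L)^+$. Now $(L-b)^+\le(L-L')^+$ and $(L'-L)^+\le(b-L)^+$, so a part of this transport suffices.
\end{proof}

\subsection{A Rule for Small Conflict}\label{sub-rebalance}

Fix a run $s$, and write $n_j=n_j(P)$. When the conflict is small, each overloaded facility has many settled agents. They can carry the overload away, each with a probability too small to make her prefer another facility. Unsettled agents may react unpredictably, so we confine the whole correction to a $\xi$ fraction of each lottery.

Each agent also receives a small amount of the uniform lottery $u$ on $F$. Its purpose will become clear in Subsection \ref{sub-sink}. For $i\in P$ the amount is
\[
\rho_i=\frac{8\xi m}{n-1}\cdot\min\Big\{z(P\setminus\{i\}),\frac T4\Big\}.
\]
Note that $\rho_i\le2\delta^2$ and $\sum_i\rho_i\le2\delta^2z/\Delta$.

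\subsubsection*{The Rebalancing Rule}

\begin{itemize}
\item Let $L=\sum_{i\in P}\big(\rho_iu+(1-\rho_i)e_{\tau_i}\big)$. Let $f$ be a cheapest flow that ships the overload of $L$ into its spare capacity, chosen as a function of $L$.
\item If $0<\sum_kf(j,k)\le\xi n_j/(4\Delta)$, the \emph{offer for $j$} is the lottery
\[
e_j+\frac1{\xi n_j}\sum_kf(j,k)(e_k-e_j).
\]
Otherwise the offer for $j$ is $e_j$.
\item The menu of agent $i$ contains, for each $j$, the offer for $j$ that the first two steps produce when her report is replaced by $d(j,\cdot)$. Let $y_i$ be her favorite in this menu. She receives
\[
x_i=\rho_iu+(1-\rho_i-\xi)e_{\tau_i}+\xi y_i .
\]
\end{itemize}

Neither $\rho_i$ nor the menu of $i$ depends on her report, so the rule is incentive compatible.

\begin{lemma}\label{lem-rebalance}
If $z<T$, the overload of the rebalancing rule has mass at most $\xi h(P)$. Moreover, $\sum_{i\in P}d(\tau_i,x_i)\le(2+10\delta)\OPT$, and the cost is at most $(3+O(\delta))\OPT$.
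\end{lemma}

\begin{proof}
An offer for $j$ always puts probability at least $1-\frac1{4\Delta}$ on $j$. So for a settled agent with favorite $j$, the offer for $j$ costs at most $\frac12$ and every other offer costs at least $\frac34$. She thus takes the offer for $j$. The first two steps use only the favorite of each agent and whether she is settled, and replacing her report by $d(j,\cdot)$ changes neither. Hence all $n_j$ such agents take the offer for $j$ of the actual profile.

The overload of $L$ has mass at most $z+\sum_i\rho_i\le2T$. If $L(j)>b_j$, then
\[
n_j\ge L(j)-h(P)-\sum_i\rho_i\ge B-2T\ge8\Delta T/\xi .
\]
Thus the condition in the second step holds at every overloaded facility, and the settled agents together carry exactly the flow $f$. The final load is therefore at most $b+\xi\sum(y_i-e_{\tau_i})$, where the sum is over the unsettled agents of $P$. This proves the first statement.

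Let $L'$ be the load of $P$ in an optimal assignment. By Lemma \ref{lem-flow} and (\ref{eq-top}), the cost of $f$ is at most $W(L,L')\le\Delta\sum_i\rho_i+2\OPT$. Consequently,
\[
\sum_{i\in P}d(\tau_i,x_i)\le2\OPT+2\Delta\sum_i\rho_i+\xi\Delta h(P)\le2\OPT+5\delta^2z .
\]
The remaining statements follow from (\ref{eq-opt}) and (\ref{eq-top}), since $\sum_ic_i(\tau_i)\le\OPT$.
\end{proof}

\subsection{A Rule for Large Conflict}\label{sub-pricing}

The second rule is given a scale $Z\ge T$ with $z\le Z\le3z$. Let $\sigma=\lceil\gamma Z\rceil$ and $\rho=mK/(n-1)$. Then $\rho_i\le\rho\le\delta^2$ for all $i$, and
\begin{equation}\label{eq-sigma}
K\le\sigma/2,\qquad\Delta m\sigma\le2\delta^2Z,\qquad\delta^2Z\le6\delta\,\OPT .
\end{equation}
In particular $m\sigma<n-1$. The first $m\sigma$ agents of $P$ are \emph{fillers}, and the rest form the set $A$ of \emph{active} agents. Let $F'=\{j:b_j>\sigma\}$, and let $b'_j=b_j-\sigma$ for $j\in F'$. The menus below are over $F'$.

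\subsubsection*{The Pricing Rule}

\begin{itemize}
\item Start with $\phi_1=0\in\R^{F'}$. For $t=1,\ldots,Q$:
\begin{enumerate}
\item Let $x_{i,t}$ be the favorite of $i\in A$ in $\cM(\phi_t)$. Let $C_t=\sum_{i\in A}c_i(x_{i,t})$ and $Y_t=\sum_{i\in A}x_{i,t}$.
\item Obtain non-negative estimates $\hat C_t$ and $\hat Y_t$, accurate to within $Z/Q$ in each coordinate.
\item Set $\eta_t=\kappa/(\hat C_t+\Delta Z)$ and $\phi_{t+1}=\big(\phi_t+\eta_t(\hat Y_t-b')\big)^+$.
\end{enumerate}
\item Let $H=\sum_t\eta_t$. For an active agent let $y_i=\frac1H\sum_t\eta_tx_{i,t}$, and let $\bar Y=\sum_{i\in A}y_i$.
\item For a filler, let $y_i$ be the lottery on $F$ proportional to $b-K\mathbf 1-(1-\rho)\bar Y$.
\item Each $i\in P$ receives $\rho u+(1-\rho)y_i$.
\end{itemize}

The scale and the list of at most $J$ estimates form the \emph{transcript}. The transcript determines the active set, the menus, and their weights. Thus for a fixed transcript, an active agent gets her favorites from fixed menus, and a filler has no influence on her own lottery.

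\begin{lemma}\label{lem-pricing}
For any estimates of the stated accuracy, the pricing rule is well defined, its load is at most $b$, and its cost is at most $(\alpha+O(\delta))\OPT$.
\end{lemma}

\begin{proof}
We first fix a benchmark. Restrict an optimal assignment to $A$, and evict at most $\sigma$ agents from each facility so that only $F'$ is used and the capacities $b'$ are respected. Since $\sum_{j\in F'}b'_j\ge n-m\sigma\ge|A|$, the evicted agents can be seated again. We obtain an assignment of $A$ with load $Y^*\le b'$ and cost
\[
C^*\le\OPT+2\Delta m\sigma\le\OPT+4\delta^2Z\le3\Delta Z .
\]
Let $\bar C=\frac1H\sum_t\eta_tC_t$ and $\Lambda_t=C_t+\Delta Z$. The accuracy of $\hat C_t$ gives $\kappa/2\le\eta_t\Lambda_t\le2\kappa$.

\begin{claim*}
$\displaystyle\frac{\|\phi_{Q+1}\|_2^2}{2H}+(1-4\delta)\bar C\le\alpha C^*+2\delta^2Z$.
\end{claim*}
\begin{proof}
Let $V_t=\hat Y_t-Y^*$. By (\ref{eq-l1}), $\|V_t\|_1\le4C_t+4C^*+mZ/Q\le13\Lambda_t$. Since $Y^*\le b'$, we have $0\le\phi_{t+1}\le|\phi_t+\eta_tV_t|$ in each coordinate. In particular $\|\phi_t\|_1\le26\kappa Q$ for all $t$.

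Summing Theorem \ref{thm-menu} over the active agents, with the benchmark in the role of $y$, we get
\[
\phi_t\cdot V_t\le\phi_t\cdot(Y_t-Y^*)+26\kappa Z\le\alpha C^*-(1-3\delta)C_t+\delta^2Z .
\]
Also, $\eta_t^2\|V_t\|_2^2\le2\eta_t\cdot169\kappa\Lambda_t\le2\eta_t(\delta C_t+\delta^2Z)$. Hence
\[
\|\phi_{t+1}\|_2^2-\|\phi_t\|_2^2\le2\eta_t\big(\alpha C^*+2\delta^2Z-(1-4\delta)C_t\big).
\]
The claim follows by summing over $t$ and dividing by $2H$.
\end{proof}

The right-hand side of the claim is at most $11\Delta Z$, so $\bar C\le12\Delta Z$. It follows that $Q\kappa/2\le\sum_t\eta_t\Lambda_t\le13\Delta ZH$. Using the claim again,
\[
\frac{\|\phi_{Q+1}\|_2^2}{H^2}\le\frac{22\Delta Z}{H}\le\frac{572\Delta^2Z^2}{\kappa Q}\le\Big(\frac{\gamma Z}4\Big)^2 .
\]
The update rule gives $\phi_{Q+1}\ge\sum_t\eta_t(\hat Y_t-b')$. Therefore, for $j\in F'$,
\[
\bar Y(j)\le b'_j+\gamma Z/4+Z/Q\le b_j-\sigma/2\le b_j-K .
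\]
For $j\notin F'$ we have $\bar Y(j)=0\le b_j-K$. So the vector $b-K\mathbf 1-(1-\rho)\bar Y$ is non-negative. Since $mK=\rho(n-1)$, its mass is at least $(1-\rho)(n-1-|A|)=(1-\rho)m\sigma$, which is the mass that the fillers take from it. The uniform parts contribute exactly $K\mathbf 1$, so the total load is at most $b$.

The cost is at most $\bar C+2\Delta(m\sigma+mK)$. By the claim and (\ref{eq-sigma}), this is at most $(\alpha+O(\delta))\OPT$.
\end{proof}

\subsection{Combining the Two Rules}\label{sub-combine}

An agent must not influence which rule is applied to her, or with which transcript. We therefore compute a separate transcript for each agent from the reports of the others. All these computations round to the same randomly shifted grids.

\subsubsection*{The Algorithm for Run $s$}

\begin{itemize}
\item Draw $\omega_0,\ldots,\omega_J$ independently and uniformly from $[0,1)$.
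\item For $i\in P$, let $Z_i$ be the least number of the form $2^{k+\omega_0}$, $k\in\mathbb Z$, that is at least $z(P\setminus\{i\})+2$.
\begin{enumerate}
\item If $Z_i<T$, set $\theta_i=\bot$.
\item Otherwise, let $\theta_i$ be the transcript of the pricing rule with scale $Z_i$, where the $q$-th estimate is obtained by summing over $A\setminus\{i\}$ only and rounding up to the grid $\frac{Z_i}{2Q}(\mathbb Z+\omega_q)$.
\end{enumerate}
\item Let $\cR_\bot$ be the rebalancing rule, and let $\cR_\theta$ be the pricing rule with transcript $\theta$. Define $x_i^s$ to be the lottery of $i$ under $\cR_{\theta_i}$, averaged over $\omega_0,\ldots,\omega_J$.
\end{itemize}

We have $z\le Z_i<2z+4$. So $\theta_i=\bot$ implies $z<T$, and $\theta_i\ne\bot$ implies $z\le Z_i\le3z$. In the latter case, omitting $i$ changes each sum by at most $2\Delta\le Z_i/(2Q)$, so the estimates have the required accuracy. Let $\Theta=\{\theta_i:i\in P\}$. We conclude that Lemma \ref{lem-rebalance} or Lemma \ref{lem-pricing} applies to $\cR_\theta$ for \emph{every} $\theta\in\Theta$. Since $\theta_i$ does not depend on the report of $i$, reporting the truth minimizes $c_i(x_i^s)$.

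Call run $s$ \emph{calm} if $z(P)\le T/2-2$, and \emph{busy} otherwise. In a calm run $\Theta=\{\bot\}$ always, so the run is just the rebalancing rule. In a busy run, $z\ge z(P\setminus\{i\})\ge T/4$ for all $i\in P$.

\begin{lemma}\label{lem-busy}
In a busy run, $\sum_{i\in P}x_i^s\le b+K\mathbf 1$ and $\sum_{i\in P}c_i(x_i^s)\le(\alpha+O(\delta))\OPT$.
\end{lemma}

\begin{proof}
We first show that the transcripts rarely disagree.

\begin{claim*}
$\E|\Theta|\le1+12\Delta QJ/z$.
\end{claim*}
\begin{proof}
The numbers $z(P\setminus\{i\})+2$ lie in $\{z(P)+1,z(P)+2\}$. So the $Z_i$ take at most two values, and they take two with probability at most $\log_2(1+1/z)\le2/z$.

Fix $\omega_0$ and one of these values $Z$. If $Z<T$, it contributes only $\bot$. Otherwise, consider agents with scale $Z$ whose first $q-1$ estimates agree. Their $q$-th sums are all obtained from one sum by omitting at most one term, so they lie in an interval of length $2\Delta$ that is independent of $\omega_q$. The number of distinct rounded values is at most one plus the number of grid points in this interval, and thus at most $1+4\Delta Q/Z$ in expectation. By induction on $q$, the expected number of transcripts with scale $Z$ is at most
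\[
(1+4\Delta Q/Z)^J\le1+8\Delta QJ/z\le2,
\]
where we use $Z\ge z\ge T/4\ge8\Delta QJ$. Multiplying by $1+2/z$ proves the claim.
\end{proof}

For fixed shifts, the total cost is at most the sum of the costs of the rules $\cR_\theta$ over $\theta\in\Theta$. This is at most $|\Theta|(\alpha+O(\delta))\OPT$. Since $z\ge T/4$, the claim gives $\E|\Theta|\le1+\delta$, which proves the bound on the cost.

To bound the load, fix the shifts and some $\theta^\circ\in\Theta$. The load of $\cR_{\theta^\circ}$ is at most $b+\xi T\mathbf 1$. Each rule $\cR_\theta$ with $\theta\in\Theta$ costs at most $4\OPT$. By (\ref{eq-l1}) and (\ref{eq-opt}), switching any set of agents from $\cR_{\theta^\circ}$ to $\cR_\theta$ changes the load by at most $32\,\OPT\le64\Delta z$ in the $\ell_1$ norm. Hence the expected load exceeds $b$ in each coordinate by at most
\[
\xi T+64\Delta z\,(\E|\Theta|-1)\le\xi T+768\Delta^2QJ=K .\qedhere
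\]
\end{proof}

\subsection{Restoring Feasibility}\label{sub-sink}

\subsubsection*{The Mechanism}

\begin{itemize}
\item For each $s\in[n]$, compute the lotteries $x_i^s$ of run $s$ for all $i\ne s$. Let $L^s$ be their load and $O^s$ its overload. Let $S^s$ be the spare capacity of $L^s$, scaled down to have the same mass as $O^s$. Then $\tilde L^s=L^s-O^s+S^s$ is non-negative, is at most $b$, and has mass $n-1$.
\item Let $y^s$ be the favorite of agent $s$ among all lotteries $y\le b-\tilde L^s$, and set $x_s^s=y^s-O^s+S^s$.
\item Give each agent $i$ the vector $x_i=\frac1n\sum_{s=1}^nx_i^s$.
\end{itemize}

The vector $x_s^s$ sums to $1$ but may have negative entries. The uniform parts that $s$ receives in the other runs make up for them.

\begin{lemma}
The vectors $x_i$ are lotteries, their load is at most $b$, and the mechanism is incentive compatible.
\end{lemma}

\begin{proof}
In run $s$ the total load is $\tilde L^s+y^s\le b$, so the average load is at most $b$ as well.

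For non-negativity, fix $s$ and let $P=[n]\setminus\{s\}$. In run $i\ne s$, the uniform part of agent $s$ under the rebalancing rule is determined by the conflict of $[n]\setminus\{i,s\}=P\setminus\{i\}$, and under the pricing rule it is no smaller. Hence every coordinate of $\sum_{i\ne s}x_s^i$ is at least
\[
\frac{8\xi}{n-1}\sum_{i\in P}\min\Big\{z(P\setminus\{i\}),\frac T4\Big\}.
\]
If run $s$ is busy, this equals $K$, which bounds every coordinate of $O^s$ by Lemma \ref{lem-busy}. If run $s$ is calm, then $h(P)\le T/2$, so the $i$-th term of the sum is at least $h(P\setminus\{i\})/2$. The expression is then at least $4\xi h(P)\frac{n-2}{n-1}\ge\xi h(P)$, which bounds the mass of $O^s$ by Lemma \ref{lem-rebalance}. In both cases $x_s\ge0$.

We have seen that the truth minimizes $c_i(x_i^s)$ for each $s\ne i$. It also minimizes $c_i(x_i^i)$, because $O^i$, $S^i$ and $\tilde L^i$ do not depend on the report of $i$. By linearity it minimizes $c_i(x_i)$.
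\end{proof}

\begin{lemma}
The cost of the mechanism is at most $\min\{7\OPT,\ \alpha\OPT+\Delta\}+O(\delta)\OPT$.
\end{lemma}

\begin{proof}
In every run, calm or busy, $\|O^s\|_1\le8\xi mz$, and so $\Delta\|O^s\|_1\le2\delta^2z\le4\delta\,\OPT$. Let $D^s\le\Delta$ be the least value of $d(\tau_s,y)$ over lotteries $y\le b-\tilde L^s$. By (\ref{eq-top}),
\[
c_s(x_s^s)\le c_s(y^s)+2\Delta\|O^s\|_1\le c_s(\tau_s)+\frac{D^s}{1-\delta}+8\delta\,\OPT .
\]
The average of $c_s(\tau_s)$ over $s$ is at most $\OPT/n\le\delta\,\OPT$. It thus suffices to prove the stated bound for the quantity $\sum_{i\ne s}c_i(x_i^s)+D^s/(1-\delta)$ in each run.

In a busy run, $\OPT\ge\delta T/8\ge\Delta/\delta$, so $D^s\le\delta\,\OPT$. By Lemma \ref{lem-busy} the quantity is at most $(\alpha+O(\delta))\OPT$.

In a calm run, let $L^*$ be the load of an optimal assignment of all $n$ agents. The vector $\tilde L^s+e_{\tau_s}$ can be overloaded only at $\tau_s$, and by at most $1$. Shipping this overload into the spare capacity turns $e_{\tau_s}$ into a lottery $y\le b-\tilde L^s$. By Lemmas \ref{lem-flow} and \ref{lem-rebalance} and by (\ref{eq-top}),
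\[
D^s\le W(\tilde L^s+e_{\tau_s},L^*)\le\Delta\|O^s\|_1+\sum_{i\ne s}d(\tau_i,x_i^s)+W\Big(\sum_{i=1}^ne_{\tau_i},L^*\Big)\le(4+14\delta)\OPT .
\]
By Lemma \ref{lem-rebalance}, the quantity is at most $3\OPT+\min\{4\OPT,\Delta\}+O(\delta)\OPT$.
\end{proof}

Theorem \ref{thm-main} follows from the last two lemmas, the conversion of Subsection \ref{sub-prep}, and the choice of $\delta$.

\subsection{An Impossibility Result}\label{sub-lower}

We use the two-point example that is standard in the study of metric distortion (see \cite{AFSV}).

\begin{theorem}
No constant smaller than $3$ can replace $\alpha$ in Theorem \ref{thm-ef}, \ref{thm-reduction} or \ref{thm-main}, even for two facilities on the line with arbitrarily large capacities.
\end{theorem}

\begin{proof}
Place facilities at $0$ and $2$, with capacities $k$ and $n-k$. Every agent is located at $2$ or at $1+\eta$, for a small $\eta>0$, so everyone strictly prefers the facility at $2$. When $k$ agents are at $1+\eta$, we have $\OPT\le(1+\eta)k$. If every agent is sent to $0$ with probability $k/n$, the cost is at least
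\begin{equation}\label{eq-lower}
(1-\eta)k+2k(1-k/n).
\end{equation}
The ratio tends to $3$ as $\eta\to0$ and $k,n/k\to\infty$, and an additive constant does not affect this limit.

Envy freeness forces these equal probabilities. For an incentive compatible mechanism, we may assume anonymity by relabeling the agents at random. The probabilities are then $k/n$ when all agents are at $2$. Move the agents to $1+\eta$ one at a time. The probability of the agent who moves does not change, since otherwise she would gain by misreporting at one of the two locations. By anonymity, all agents at $1+\eta$ now have probability $k/n$. The facility at $0$ is always full, so the same holds for the others.

Finally, suppose that each agent is at $1+\eta$ independently with probability $k/n$. Then $\E[\OPT]\le(1+\eta)k+2\sqrt k$. In a Bayesian incentive compatible mechanism, the probability that an agent is sent to $0$ is the same at both of her locations. These probabilities sum to $k$, so the expected cost is again at least (\ref{eq-lower}).
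\end{proof}

\section{Conclusion and Future Directions}

We have shown that in facility assignment, money can be replaced by lotteries at a constant loss, both when the capacities are large and when the locations are independent with known distributions. The main question that remains is the worst case with small capacities. Is there an incentive compatible $O(1)$-approximation when all capacities are $1$? Theorem \ref{thm-ef} shows that an impossibility proof cannot rely on envy alone. A first step would be to remove the dependence of $B$ on $\Delta$.

The constants are also not tight. The cost of envy freeness lies between $3$ and $2+\sqrt2$. The factor $7$ in Theorem \ref{thm-main} comes from the single agent who is set aside in each run, and we do not know whether this loss can be avoided.

Lastly, our worst-case mechanism takes exact expectations over the random shifts, and we make no claim about its running time. It would be interesting to find an efficient mechanism that works with moderate capacities, and to understand whether any constant ratio is possible for universally truthful mechanisms.

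\end{document}
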